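# Sharp $\mathcal{PT}$-symmetry threshold of a finite fractional transmission line

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the gain/loss strength $\gamma_c$ at which a finite electrical transmission line, with alternating gain and loss and a fractional Laplacian of exponent $0<\alpha<1/2$, first acquires a complex frequency. For an even number $N$ of cells with free ends, we prove that $\gamma_c$ is asymptotic to a constant times $N^{-2(1+\alpha)/3}$. The constant is an explicit function of $\alpha$, multiplied by the smallest coupling that gives complete population transfer in the parabolic level-crossing model. The threshold decays more slowly than the $1/N$ law of nearest-neighbor alternating chains, and long lines become more stable as $\alpha$ is lowered. The proof covers the whole spectrum, including both band edges.

*Introduction.* A system with balanced gain and loss can have a real spectrum if it is invariant under parity combined with time reversal [1], as has been observed in electronic circuits [2]. The balance survives up to a threshold $\gamma_c$, which usually decreases with system size. For nearest-neighbor chains with alternating gain and loss, $\gamma_c$ is known exactly and falls as $1/N$ [3,4]. The same law holds for chains coupled to leads [5].

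Fractionality replaces the discrete Laplacian by one of its powers [6] and so couples all pairs of sites. Long-range couplings are known to change critical lengths in nonreciprocal ladders [7]. For the fractional $\mathcal{PT}$-symmetric transmission line, Molina [8] found numerically, for $N\le50$, that a finite line is stable only above a critical exponent. He also proposed a heuristic stability bound proportional to $N^{1-2\alpha}$. We know of no proof of a size law for this line.

Here we obtain the size law and its prefactor for every $0<\alpha<1/2$. The couplings that are missing beyond the two ends produce a slowly decaying potential. This potential detunes the gain/loss resonance everywhere except near the center of the line, and the central region sets the threshold.

*The model.* The capacitor charges obey

$$\ddot Q_n+(-1)^n\gamma\dot Q_n+\omega^2\sum_{m\ne n}K(n-m)(Q_n-Q_m)=0,\tag{1}$$

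$$K(m)=c_\alpha\frac{\Gamma(|m|-\alpha)}{\Gamma(|m|+1+\alpha)},\qquad c_\alpha=\frac{\Gamma(1+2\alpha)\sin\pi\alpha}{\pi}.\tag{2}$$

We set $\omega=1$. On the infinite chain the coupling operator $T$ has symbol $\lambda(k)=(2-2\cos k)^\alpha$, with maximum $\lambda_*=4^\alpha$. The frequencies satisfy

$$(\Omega^2-\lambda(k))(\Omega^2-\lambda(k+\pi))+\gamma^2\Omega^2=0.$$

At $k=\pi/2$ they are complex for every $\gamma>0$. The infinite-chain window of Ref. [8] belongs to a different equation, in which the fractional Laplacian acts between two separate fields.

For the finite line the sum in (1) runs over $1\le m\le N$. We take $N$ even. The coupling matrix is then $A=T-V$, where

$$V_n=W(n)+W(N+1-n),\qquad W(n)=\sum_{m\ge n}K(m)=\frac{n+\alpha}{2\alpha}K(n).$$

With $S=\mathrm{diag}((-1)^n)$, the modes $Q=ue^{i\Omega t}$ solve

$$(A-\Omega^2+i\gamma\Omega S)u=0.\tag{3}$$

Let $\gamma_c$ be the infimum of the $\gamma>0$ for which (3) has a nonreal eigenvalue $\Omega$.

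The answer involves the parabolic level-crossing model [9], which is a Zakharov–Shabat system [10]:

$$a'=ige^{-i\varphi}b,\qquad b'=ige^{i\varphi}a,\qquad \varphi=2(t^3/3+\mu t).\tag{4}$$

Let $J(g,\mu)=a(+\infty)$ for the solution with $(a,b)(-\infty)=(1,0)$. Let $g_*$ be the least $g>0$ for which $J(g,\mu)=0$ at some real $\mu$.

**Main result.** *We have $0<g_*<\infty$. For every $0<\alpha<1/2$, as $N\to\infty$ through even values,*

$$\boxed{\ \gamma_c=(g_*+o(1))\,\gamma_N,\qquad \gamma_N=2^{\alpha/6}\left[\frac{\alpha^2\,\Gamma(2+2\alpha)\sin\pi\alpha}{\pi}\right]^{1/3}\left(\frac2N\right)^{2(1+\alpha)/3}.}\tag{5}$$

To see where these scales come from, put $\xi=n-(N+1)/2$ and $V_c=\min V$. Near the center $V_n-V_c\simeq\nu\xi^2$, and everywhere the second difference of $V$ is at least of order $\nu$. Here

$$\nu=c_\alpha(1+2\alpha)(2/N)^{2+2\alpha},\quad \sigma=\lambda'(\pi/2)=\alpha2^\alpha,\quad L=(\sigma/\nu)^{1/3},\quad \gamma_N=\frac{\sigma}{2^{\alpha/2}L}.\tag{6}$$

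The resonant region has length $L$, and $L\ll N$ exactly when $\alpha<1/2$.

We use the following notation. We write $E=\Omega^2$ and $\gamma=g\gamma_N$, with $g$ bounded. The symbol $\lesssim$ omits constants independent of $N$, and $\langle j\rangle=1+|j|$. Vectors are extended by zero outside the line, $\nabla f_n=f_{n+1}-f_n$, and $P$ is the reflection $n\to N+1-n$. Finally,

$$d_n=\min(n,N+1-n),\qquad w_n=d_n^{-1-2\alpha},\qquad \|f\|_w^2=\sum w_n|f_n|^2,$$

$$\mathcal E_I(f)=\sum_{n<m\in I}K(m-n)|f_n-f_m|^2,\qquad \mathcal E(f)=\mathcal E_{[1,N]}(f)=\langle f,Af\rangle.$$

Uniform statements are proved along arbitrary sequences $N\to\infty$, passing to subsequences when needed.

*The two-level problem.* Where $|\varphi'|$ is monotone, $e^{\pm i\varphi}$ has a primitive of size $O(1/|\varphi'|)$. One integration by parts then bounds the change of $(a,b)$ by

$$C\Big(\sup|\varphi'|^{-1}+\int|\varphi'|^{-1}dt\Big)\sup|(a,b)|.\tag{7}$$

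Suppose that $|\varphi'|\gtrsim|t^2-t_0^2|+\varphi_0$ with $t_0,\varphi_0\ge0$. For bounded $t_0$, the change over $|t|\ge\tau$ is $O(1/\tau)$. If $t_0+\varphi_0\to\infty$, the change over the whole line tends to zero: use the trivial bound on short intervals around $\pm t_0$, and (7) elsewhere.

Thus $J$ exists, and $J\to1$ as $\mu\to\pm\infty$, uniformly for bounded $g$. The transfer matrix belongs to $SU(2)$, and it is symmetric because $\varphi$ is odd. Hence

$$\begin{pmatrix}a^+\\b^+\end{pmatrix}=\begin{pmatrix}J&iB\\iB&\bar J\end{pmatrix}\begin{pmatrix}a^-\\b^-\end{pmatrix},\qquad B\in\mathbb R.\tag{8}$$

Put $\psi=(ae^{i\varphi/2},be^{-i\varphi/2})$. Each component solves an equation with a polynomial potential, for example

$$\psi_1''+[(t^2+\mu)^2+g^2-2it]\psi_1=0.\tag{9}$$

For such equations, the normalized solution that decays in a Stokes sector is entire in the lower coefficients and keeps its asymptotic form in the two adjacent sectors [11]. So $J$ is the Wronskian of the solutions that decay at the two ends of the line $e^{-i\pi/6}\mathbb R$, and it is entire in $(g,\mu)$.

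For real $t$ we have $(|a|^2+|be^{-i\varphi}|^2)'=4\,\mathrm{Im}\,\mu\,|be^{-i\varphi}|^2$. Hence $|J|\le1$ for $\mathrm{Im}\,\mu\le0$. By Poisson's formula, $J\to1$ at infinity in this half-plane, uniformly for bounded $g$. Since $J(0,\mu)=1$, zeros can enter the lower half-plane only through the real axis. Therefore $g_*>0$, and there are no zeros with $\mathrm{Im}\,\mu\le0$ when $g<g_*$.

For large $g$ there is such a zero. Set $\mu=-ig+(2g)^{-1/2}\eta$, $t=(2g)^{-1/4}e^{-i\pi/6}x$ and $\hbar=(2g)^{-3/2}$. Equation (9) becomes

$$\big[-\partial_x^2+e^{-i\pi/6}x^2+e^{i\pi/6}\eta+\hbar x^4+O(\hbar\langle x\rangle^2+\hbar^{1/2}|x|)\big]\psi_1=0.$$

These sectorial operators have compact resolvent, and as $\hbar\to0$ they converge in the norm-resolvent sense to a complex harmonic oscillator. By Rouché's theorem for operator functions, its ground state gives a zero of $J$ with $\eta\to-e^{-i\pi/4}$. So $g_*<\infty$.

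Next we show that, at a real zero, $\partial_gJ$ and $\partial_\mu J$ are linearly independent over $\mathbb R$. They are a common nonzero multiple of $\int M_1$ and $\int M_3$, taken along $e^{-i\pi/6}\mathbb R$, where

$$\mathbf M=\big(\psi_2^2-\psi_1^2,\ -i(\psi_1^2+\psi_2^2),\ 2\psi_1\psi_2\big)$$

is formed from the decaying solution. The symmetry $\psi(t)\to(\psi_2,-\psi_1)(-t)$ shows that $M_1,M_3$ are even and $M_2$ is odd. For $c\neq0$, the vector $\mathbf m=\mathrm{Re}\,(c\mathbf M)$ is nonzero because $\mathbf M\cdot\mathbf M=0$. It solves

$$m_1'=2(t^2+\mu)m_2,\qquad m_2'=-2(t^2+\mu)m_1+2gm_3,\qquad m_3'=-2gm_2.$$

By contour rotation its Fourier transform is entire, and it satisfies

$$\hat m_2=\frac{ix\hat m_3}{2g},\qquad \hat m_2''=\mu\hat m_2+\frac{ix}2\hat m_1,\qquad \hat m_1''=\mu\hat m_1-g\hat m_3-\frac{ix}2\hat m_2.$$

Linear dependence would allow a choice of $c$ with $\hat m_1(0)=\hat m_3(0)=0$. Then $\hat m_1,\hat m_2=O(x^2)$. But the equations improve $O(x^l)$ to $O(x^{l+1})$ for every $l\ge2$, which forces $\mathbf m=0$, a contradiction. Consequently a simple zero of $J$ crosses transversally from the upper to the lower half-plane at $g=g_*$.

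*A virial identity.* We use a lattice form of the dilation multiplier, in the spirit of the fractional Pohozaev identity [12]. Vectors in this section are real; complex ones are split into real and imaginary parts.

For a weight $z$, let $(\mathcal D_zf)_n=z_nf_{n+1}-z_{n-1}f_{n-1}$. This operator is antisymmetric, and with $j=n-m$,

$$[T,\mathcal D_z]_{nm}=K(j+1)(z_n-z_{m-1})-K(j-1)(z_{n-1}-z_m).\tag{10}$$

For $z_n=n$ this is the convolution $\Lambda$ with symbol $2\lambda'\sin k=\alpha(2+2\cos k)\lambda$. Let $\mathcal D$ be the corresponding $\mathcal D_z$, restricted to the line. Using $V_n-V_{n+1}=K(n)-K(N-n)$, we obtain

$$2\langle Af,\mathcal Df\rangle=\mathcal C(f)-2N\mathcal B(f),\tag{11}$$

$$\mathcal C(f)=\langle f,\Lambda f\rangle-2\sum_{n=1}^{N-1}[nK(n)+(N-n)K(N-n)]f_nf_{n+1},$$

$$\mathcal B(f)=f_N\sum_{m=1}^NK(N+1-m)f_m-\sum_{n=1}^{N-1}K(N-n)f_nf_{n+1}.$$

The form $\mathcal C$ is nonnegative. Put $s_n=f_n+f_{n+1}$ for $0\le n\le N$. Then

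$$\langle f,\Lambda f\rangle=\alpha\mathcal E_{[0,N]}(s)+\alpha\sum_{n=0}^N[W(n+1)+W(N+1-n)]s_n^2.$$

Now use $4f_nf_{n+1}\le s_n^2$, the relations $2\alpha W(n+1)=(n-\alpha)K(n)$ and $W(1)=\sum_{n\ge1} K(n)$, and the identity $(s_n-f_1)^2-\frac12s_n^2+f_1^2=\frac12(s_n-2f_1)^2$. They give

$$\mathcal C(f)\ge\alpha\mathcal E_{[1,N-1]}(s)+\frac\alpha2\sum_{n=1}^{N-1}\big[K(n)(s_n-2f_1)^2+K(N-n)(s_n-2f_N)^2\big]+\alpha K(N)(f_1-f_N)^2.\tag{12}$$

Let $\tilde s$ be $s$ with its two end values doubled, and let $\tilde f_n=\tilde s_n+\tilde s_{n-1}$. By (12), $\mathcal E(\tilde f)\le4\mathcal E_{[0,N]}(\tilde s)\le16\,\mathcal C(f)/\alpha$. Also $\langle\tilde f,f\rangle\ge\|s\|^2$.

Suppose that $E>0$ stays away from $\lambda_*$, that $\|f\|=1$, and that $\|(A-E)f\|\le\eta E$ with $\eta$ small. Then $\|s\|\gtrsim1$. Indeed, a small $\|s\|$ makes $\langle f,Tf\rangle$ close to $\lambda_*$ and gives $\|f\|_\infty^2\le2\|s\|$, so that $\langle f,Vf\rangle$ is small. It follows that $E\lesssim\langle\tilde f,Af\rangle\le\sqrt{\mathcal E(\tilde f)\mathcal E(f)}$, and hence $\mathcal C(f)\gtrsim E$. For arbitrary $f$ we conclude that

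$$E\|f\|^2\lesssim\mathcal C(f)+E^{-1}\|(A-E)f\|^2.\tag{13}$$

This prevents modes from concentrating at an end. To measure concentration we use a Morrey-type norm, as in Ref. [13]:

$$\mathfrak m(R)=\sup_{D\ge R}\frac1D\sum_{n\le D}f_n^2.$$

Let $(A-E)f=h$ and $\ell=E^{-1/(2\alpha)}$, with $E$ away from $\lambda_*$. We claim that for a large constant $R_0$, uniformly in $R_0\ell\le D'\le N/8$,

$$\mathfrak m(R_0\ell)\lesssim\mathfrak m(D')+D'E^{-2}\|h\|_\infty(\|f\|_\infty+\|h\|_\infty).\tag{14}$$

Take a smooth $\rho$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Take $\chi\in C_c^\infty(1,2)$ with $\int\chi^2=\int_0^\infty\rho^2$. For $R_0\ell\le D\le D'$, use the weight

$$z_n=D\int_0^{n/D}\rho^2-D\int_0^{n/D'}\chi^2,$$

and abbreviate $\rho=\rho(n/D)$, $\chi=\chi(n/D')$.

Write (10) in terms of difference quotients of $z$. The contribution of the first integral differs from $\rho\Lambda\rho$ by a kernel of size $\langle j\rangle^{-2\alpha}/(D+|j|)$, supported where $\min(n,m)\le2D+1$. The commutator $[A,\rho]$ obeys the same bound, and the second integral is treated likewise at scale $D'$. The potential terms agree with those in $\mathcal C(\rho f)$ up to $O(D^{1-2\alpha}\mathfrak m(D))$. Summing over dyadic scales gives

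$$2\langle h,\mathcal D_zf\rangle=\mathcal C(\rho f)-\frac D{D'}\langle\chi f,\Lambda\chi f\rangle+O(D^{1-2\alpha}\mathfrak m(D)),$$

$$\|(A-E)\rho f\|^2\lesssim\|\rho h\|^2+D^{1-4\alpha}\mathfrak m(D),$$

$$\langle\chi f,\Lambda\chi f\rangle\le4\alpha\langle\chi f,T\chi f\rangle\lesssim E\|\chi f\|^2+\|\chi f\|\|\chi h\|+D'^{\,1-2\alpha}\mathfrak m(D').$$

Apply (13) to $\rho f$ and divide by $ED$. This bounds $D^{-1}\sum_{n\le D}f_n^2$ by the right side of (14) plus $C(\ell/D)^{2\alpha}\mathfrak m(D)$. Taking the supremum over $D$ and absorbing the last term proves (14).

*Reduction to a three-term recurrence.* We divide the symbol at each site, as is done with constant coefficients for Toeplitz matrices [14].

Call an even periodic symbol $q$ regular if it is smooth for $k\neq0$ and $|q^{(l)}(k)|\lesssim|k|^{2\alpha-l}$ for each $l\ge1$. Its Fourier coefficients obey $|q(j)|\lesssim\langle j\rangle^{-1-2\alpha}$ and $|\nabla q(j)|\lesssim\langle j\rangle^{-2-2\alpha}$. Put $e_n=E+V_n$. If $(A-E)f=h$, then for each site $n$,

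$$[q*(T-e_n)f]_n=(q*h)_n+r_n,\qquad r_n=\sum_m\mathcal R_{nm}f_m,\tag{15}$$

$$\mathcal R_{nm}=q(n-m)(V_m-V_n)-\sum_{l\notin[1,N]}q(n-l)K(l-m).$$

The symbol $q$ may depend on $n$, with uniform bounds.

The difference of $\mathcal R_{nm}$ in $m$ is $O(w_nw_m)$, apart from a term $O(w_n\langle n-m\rangle^{-1-2\alpha})$ that is present when $\frac12\le d_m/d_n\le2$. Also $\mathcal R_{nN}=O(w_n)$. Summing by parts, with $F_n=\sum_{m\le n}f_m$, we get

$$|r_n|\lesssim w_n\|F\|_\infty,\qquad \sum_n|r_n|^2/w_n\lesssim\|F\|_w^2.\tag{16}$$

For $E$ bounded away from $0$, choose the regular symbol $\beta_e=(\lambda^{1/\alpha}-e^{1/\alpha})/(\lambda-e)$ with $e=e_n$. Equation (15) becomes

$$(2-e_n^{1/\alpha})f_n-f_{n+1}-f_{n-1}=(\beta_{e_n}*h)_n+r_n.\tag{17}$$

Divide (17) by $e_n^{1/\alpha}$ and sum by parts. For $d_n\le R$ use the direct bound $|r_n|\le C_R\|f\|_w$. The remaining $|r_n|$ add up to $O(R^{-\alpha}\|F\|_w)$, which is absorbed when $R$ is large. This gives

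$$|F_n|\lesssim|f_n|+|f_{n+1}|+\|f\|_w+\max_l\Big|\sum_{m\le l}e_m^{-1/\alpha}(\beta_{e_m}*h)_m\Big|.\tag{18}$$

*The band edges.* The kernel of $A$ consists of the constants. Its other eigenvalues are at least $NK(N)\asymp N^{-2\alpha}$, and they satisfy $\epsilon:=\lambda_*-E\ge V_c\asymp N^{-2\alpha}$.

Let $\Pi(k)$ be smooth and even, with $\Pi(k)+\Pi(k+\pi)=1$. At the lower edge take $\Pi=0$ for $|k|\le\pi/4$, and at the upper edge take $\Pi=0$ for $|k-\pi|\le\pi/4$. Norms of $\Pi f$ are taken over the line.

We prove the following for a small fixed $\delta$ and large $N$. Every nonzero eigenvalue within $\delta$ of an edge is simple, and its distance from the other eigenvalues is $\gtrsim G$. Its unit eigenvector satisfies $\|\Pi\phi\|\lesssim\kappa$. Here

$$(G,\kappa^2)=\begin{cases}(E\ell/N,\ \ell/N),&E\le\delta,\\[2pt](\sqrt\epsilon/N,\ \epsilon/N),&\epsilon\le\delta.\end{cases}\tag{19}$$

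Consider first $E\to0$. With $D'=N/8$, (14) gives $\mathfrak m(R_0\ell)\lesssim1/N$; this is trivial if $R_0\ell>N/8$. Hence $\|\phi\|_w^2\lesssim\ell/N$. Beyond a fixed distance from the ends, $q=\Pi/(\lambda-e_n)$ is smooth, so its kernel decays rapidly. Equation (15) then gives $\|\Pi\phi\|\lesssim\|\phi\|_w$, and the finitely many remaining sites obey this bound directly.

For the gap, let $v_i=\nabla f_i$, $1\le i<N$, and let $A'$ be the coupling matrix of $N-1$ sites. Subtracting consecutive rows of $A$ gives

$$(\nabla Af)_i=(A'v)_i+K(i)(f_{i+1}-f_1)+K(N-i)(f_N-f_i).\tag{20}$$

Multiply by $\rho_iv_i$, with $\rho>0$ nonincreasing, and sum. In the last two terms use $2x(x-y)=x^2-y^2+(x-y)^2$ and sum by parts. With $\mathcal E_\rho(v)=\frac12\sum_{i<j}K(j-i)(\rho_i+\rho_j)(v_i-v_j)^2$, we obtain

$$\mathcal E_\rho(v)+\tfrac12\sum\rho_iK(i)v_i^2\le\langle\rho v,\nabla Af\rangle+\tfrac12\sum|(A'\rho)_i|v_i^2+C\|f\|_\infty^2\sum|\nabla\rho_i|K(N-i).\tag{21}$$

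Comparing $v_i$ with its mean over $p$ consecutive bonds also gives

$$\sum\rho v^2\lesssim p^{2\alpha}\mathcal E_\rho(v)+p^{-2}\sum\rho f^2,\tag{22}$$

provided $p\le N/4$ and $\rho$ varies by a bounded factor over a distance $p$. Take $\rho=1$ and let $p$ be a small multiple of $\ell$. Then (21) and (22) show that a unit eigenvector has $\|v\|\lesssim1/\ell$.

Suppose now that two eigenvalues differ by $o(E\ell/N)$. Choose a real unit combination $f$ of their eigenvectors with $f_1=0$. Then $\|v\|\lesssim1/\ell$ and $\|f\|_\infty^2\lesssim1/\ell$.

Use $\rho_i=(1+i/R)^{-1-2\alpha}$ with $R$ large and fixed. Since $\alpha<1/2$, we have $|A'\rho|\lesssim R^{-2\alpha}\rho$. The right side of (21) is therefore at most $CR^{-2\alpha}\sum\rho v^2+o(E/N)$. Apply (22) with $p$ a small multiple of $R$, and note that $K(i)\lesssim\rho_iK(i)+R^{-1-2\alpha}\rho_i$. This yields

$$\sum K(i)v_i^2\le CR^{-1}\sum K(i)f_{i+1}^2+o(E/N).$$

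Since $2f_if_{i+1}\ge f_{i+1}^2-v_i^2$, it follows that $\sum K(i)f_if_{i+1}\ge-o(E/N)$. For the reflected vector $Pf$, this says that $\mathcal B\le o(E/N)$. By (13), the right side of (11) is then $\gtrsim E$. Its left side is $o(E)$, because $\|\mathcal DPf\|\lesssim N/\ell$. This contradiction proves (19) at the lower edge.

Now let $\epsilon\to0$. Let $f$ be a real unit eigenvector of definite parity, and put $y_n=(-1)^nf_n$. By (16)–(18), with $r$ redefined by a sign,

$$y_{n+1}-2y_n+y_{n-1}+U_ny_n=r_n,\qquad U_n=4-e_n^{1/\alpha},\qquad \sum r_n^2/w_n\lesssim\|y\|_w^2.$$

The sequence $U$ is concave, with maximum $U_c\asymp\epsilon-V_c$. The relation $\mathcal E(f)=E$ gives

$$\|\nabla y\|^2+\sum(V_n-V_c)y_n^2\lesssim U_c.\tag{23}$$

The uncertainty principle then gives $U_c\gtrsim\sqrt\nu$. In all cases, $U_c\gtrsim\sqrt\epsilon/N$.

At a fixed distance from an end, $f_n=o(\|f\|_w)$. To prove this, let $f^\infty$ be a pointwise limit of $f/\|f\|_w$. It solves $(\lambda_*-T+W)f^\infty=0$ on $n\ge1$, and it and its partial sums are square summable with weight $n^{-1-2\alpha}$. Testing with $\rho^2f^\infty$, where $\rho=\rho(n/D)$ is the earlier cutoff, gives

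$$\sum W\rho^2(f^\infty)^2\le\Big|\sum_{n,m}K(n-m)(\rho_n-\rho_m)^2f^\infty_nf^\infty_m\Big|.$$

Summation by parts in $m$ leaves a kernel of size $\langle j\rangle^{-2\alpha}D^{-1}(D+|j|)^{-1}$, supported where $\min(n,m)\le2D+1$. The right side thus tends to zero as $D\to\infty$, and $f^\infty=0$.

Multiplying the recurrence by $w_ny_n$ and summing now gives $\|\nabla y\|_w=o(\|y\|_w)$, since $U_n\lesssim\epsilon$ and $|\nabla w_n|\lesssim w_n/d_n$. Hence $\mathcal B(f)\gtrsim\|f\|_w^2$. On the other hand, (11) and (23) give $2N\mathcal B(f)=\mathcal C(f)\lesssim\epsilon$. So $\|f\|_w^2\lesssim\epsilon/N$. Equations (15), (16) and (18), with $q=\Pi/(\lambda-e_n)$, give the required bound on $\|\Pi f\|$.

Suppose that two eigenvalues differ by $o(\sqrt\epsilon/N)$, and take any unit vector of definite parity in their span. Define

$$H_n=(\nabla y_n)^2+U_ny_ny_{n+1},\qquad H_*=\sqrt{\epsilon U_c}/N.$$

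The recurrence gives $H_n-H_{n-1}=(U_n-U_{n-1})y_{n-1}y_n+(y_{n+1}-y_{n-1})r_n$. The eigenvalue difference adds a total of $o(H_*)$. Therefore

$$H_n=\sum_{n_0<m\le n}(U_m-U_{m-1})y_m^2+o(H_*),\qquad n_0\le n\le N/2,\tag{24}$$

where $n_0$ is chosen as follows.

- If $U_c\asymp\epsilon$, take $n_0=0$. The errors are $H_0+O(\|\nabla y\|_w\sqrt{\epsilon/N})=o(\epsilon/N)$.
- If $U_c=o(\epsilon)$, then $\epsilon\asymp N^{-2\alpha}$. By (23), some $n_0\in[N/8,N/4]$ has $|H_{n_0}|\lesssim U_c/N$, and the mass on $n\le n_0$ is $o(1)$. The remaining errors are $O(N^{-1-2\alpha}\sqrt{U_c})=o(H_*)$.

We claim that $H_{N/2}\gtrsim H_*$. Otherwise the sum in (24), and every $H_n$ in that range, would be $o(H_*)$. The region $U_n\ge U_c/2$ has length $\lesssim\xi_1=N\sqrt{U_c/\epsilon}$, and there $U_ny_n^2\le2H_n$. Outside it, concavity gives $U_m-U_{m-1}\gtrsim U_c/\xi_1$. The total mass would be $o(H_*\xi_1/U_c)+o(1)=o(1)$, which is impossible.

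If the two eigenvectors had the same parity, some combination would vanish at both central sites, contradicting the claim. So one $y$ is even and the other is odd. For them $H_{N/2}$ equals $U_cy_{N/2}^2$ and $(4-U_c)y_{N/2}^2$, respectively. Their Wronskian at the center therefore has size $\gtrsim H_*/\sqrt{U_c}=\sqrt\epsilon/N$. Summing the two recurrences from the left end bounds the same Wronskian by $o(\sqrt\epsilon/N)+O(\epsilon/N)$. This contradiction completes the proof of (19).

*The interior of the band.* Let $u$ solve (3) with real $\Omega>0$, $E\to E_*\in(0,\lambda_*)$ and $\|u\|_\infty=1$. Fix $R$ so that $e_n$ stays a fixed distance below $\lambda_*$ for $d_n\ge R$. On these sites define $k_n\in(0,\pi)$ and $\theta_n$ by

$$\lambda(k_n)=e_n,\qquad \theta_{n+1}-\theta_n=\tfrac12(k_n+k_{n+1}),\qquad \theta_{N+1-n}=-\theta_n.$$

Here $h=-i\gamma\Omega Su$. Let $F^-$ denote the partial sums of $Su$. The coefficient $\beta_{e_n}(j)$ has total variation $O(\langle j\rangle^{-1-2\alpha})$ in $n$, so (18) gives $\|F\|_\infty\lesssim1+\gamma\|F^-\|_\infty$. Multiplying (17) by $(-1)^n/(4-e_n^{1/\alpha})$ and summing over $d_n\ge R$ gives $\|F^-\|_\infty\lesssim1+\|F\|_\infty$. Both are therefore bounded.

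Apply (15) once more, with

$$q(k)=\frac{\beta_{e_n}(k+\pi)-\beta_{e_n}(k_n+\pi)}{\lambda(k)-e_n}.$$

This is a regular symbol plus a regular symbol shifted by $\pi$. For the shifted part, sum the first term of $\mathcal R$ by parts against $F^-$ and the second against $F$. The remainder is again $O(w_n)$, and (17) becomes

$$u_{n+1}+u_{n-1}-2\cos k_n\,u_n=i\gamma\Omega(-1)^n\beta_{e_n}(k_n+\pi)u_n+O(w_n+\gamma^2).$$

Define amplitudes by $u_m=a_ne^{i\theta_m}+b_ne^{-i\theta_m}$ for $m=n,n+1$. Put $\Gamma_n=\gamma\Omega\beta_{e_n}(k_n+\pi)/(2\sin k_n)$. Variation of constants gives coupled-wave equations of the type used in Ref. [15]:

$$\begin{aligned}a_n-a_{n-1}&=(-1)^n\Gamma_n(a_n+e^{-2i\theta_n}b_n)+O(w_n+\gamma^2),\\ b_n-b_{n-1}&=-(-1)^n\Gamma_n(b_n+e^{2i\theta_n}a_n)+O(w_n+\gamma^2).\end{aligned}\tag{25}$$

Since $N\gamma^2\to0$, the errors sum to $O(D^{-2\alpha})+o(1)$ over $d_n\ge D$. After summation by parts, the alternating diagonal terms contribute $o(1)$.

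Put $t=\xi/L$ and $\mu=L(E+V_c-2^\alpha)/\sigma$. The phase $2\theta_n-\pi n$ has slope $L(k_n+k_{n+1}-\pi)$ in $t$. This slope is monotone on each half of the line. By convexity of $V$, its values at $t$ and $t'$ differ by $\gtrsim|t^2-t'^2|$. Estimate (7) and its consequences therefore apply, with the Kusmin–Landau bound $|\sum e^{i\varphi_n}|\lesssim1/\min|\nabla\varphi|$ for monotone increments in $(-\pi,\pi)$.

It follows that the amplitudes approach constants $(a^-,b^-)$ and $(a^+,b^+)$ on the left and right halves, uniformly as $N$, then $d_n$ and $|t|$, become large. If $|\mu|\to\infty$, the two pairs are equal, and we set $J=1$, $B=0$. If $\mu$ converges, then for bounded $t$,

$$L\Gamma_n\to g,\qquad L(2k_n-\pi)\to2(t^2+\mu),\qquad (-1)^ne^{-i\pi\xi}=i(-1)^{N/2}.$$

So (25) converges to (4), up to the sign of $g$, which only changes the sign of $B$. In both cases (8) holds.

The constants cannot all vanish. If they did, $u$ would tend to zero far from the ends. Then (14), with $D'$ large and fixed, would make it tend to zero near the ends too, contrary to $\|u\|_\infty=1$.

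It remains to find the boundary condition. Near the left end, $u$ converges pointwise to a solution of $(T-W-E_*)u=0$ on $n\ge1$. This solution is bounded and has bounded partial sums. Measure its phases from site $R$, and let $(\hat a,\hat b)$ be its amplitudes at infinity. For any two such solutions, Green's identity gives

$$\sum_{n,m}K(n-m)[\rho(n/D)-\rho(m/D)]\,\bar u_nu'_m=0.$$

Split $K$ smoothly at distance $j_0$. By summation by parts in $m$, the far part is $O(j_0^{-2\alpha})$, uniformly for large $D$. In the near part we may substitute the asymptotic plane waves. Letting $D\to\infty$ and then $j_0\to\infty$ gives

$$\lambda'(k_*)\,(\bar{\hat a}\hat a'-\bar{\hat b}\hat b')=0,\qquad \lambda(k_*)=E_*.$$

Thus $\hat b=\zeta_*\hat a$, where $|\zeta_*|=1$ and $\zeta_*$ depends only on $E_*$ and $R$. Reflection gives the same condition at the right end. With $\zeta=\zeta_*e^{2i\theta_R}$,

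$$b^-=\zeta a^-+o(1),\qquad a^+=\zeta b^++o(1).\tag{26}$$

Averaging out the oscillating terms, we also have

$$\|u\|^2\simeq N(|a^-|^2+|b^-|^2),\qquad \langle u,Pu\rangle=N\,\mathrm{Re}(\bar a^-b^++\bar b^-a^+)+o(N).$$

Combining these with (8) and (26) gives

$$\mathrm{Im}(J\bar\zeta)=o(1),\qquad \frac{|\langle u,Pu\rangle|}{\|u\|^2}=|J|+o(1).\tag{27}$$

*Stability below threshold.* We use the principle that eigenvalues of definite Krein signature cannot leave the real axis [16].

First, nonzero eigenvalues stay away from the origin. Write $u=c\mathbf 1+u'$, where $\mathbf 1$ is the unit constant vector and $u'\perp\mathbf 1$. Since $\langle\mathbf 1,S\mathbf 1\rangle=0$, (3) with $\Omega\ne0$ gives

$$|\Omega c|\le\gamma\|u'\|,\qquad \|(A-\Omega^2)u'\|\le(\gamma^2+\gamma|\Omega|)\|u'\|.$$

As $\gamma\ll N^{-\alpha}$, this implies $|\Omega|\gtrsim N^{-\alpha}$.

The matrices $P$, $PA$ and $iPS$ are Hermitian. Pairing (3) with $Pu$ and taking the imaginary part shows that, for nonreal $\Omega$,

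$$2\,\mathrm{Re}\,\Omega\,\langle u,Pu\rangle=\gamma\langle u,iPSu\rangle.\tag{28}$$

Suppose that $\gamma_c/\gamma_N\le g_0<g_*$ along a sequence. For each $N$, let $\gamma\downarrow\gamma_c$ through values with a nonreal eigenvalue. In the limit we obtain a real $\Omega\gtrsim N^{-\alpha}$ and a unit eigenvector with $\langle u,Pu\rangle=o(1)$. In the interior of the band this contradicts (27), because $|J|$ is bounded below for $g\le g_0$.

At an edge, expand $u=\sum c_j\phi_j$ in eigenvectors of $A$. Put $\bar\gamma=g_*\gamma_N$ and $x=\bar\gamma\Omega/G$. Note that $\bar\gamma\Omega\ll E$ at the lower edge and $\bar\gamma\ll\epsilon$ at the upper edge. Since $(1-\Pi)S=S\Pi$, (3) gives

$$\sum(E_j-E)^2|c_j|^2\le\bar\gamma^2\Omega^2,\qquad |E_j-E|\,|c_j|\le\bar\gamma\Omega\,(\|\Pi\phi_j\|+\|\Pi u\|).\tag{29}$$

To bound $\|\Pi u\|$, keep the terms with $|E_j-E|\le E/2$ at the lower edge, or with $\lambda_*-E_j\le\delta$ at the upper edge. The other terms have norm $O(\bar\gamma/\Omega)$. By (19), the retained terms satisfy

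$$\sum_j\frac{\kappa_j^2}{1+(E_j-E)^2/(\bar\gamma\Omega)^2}\lesssim\kappa^2(1+x).$$

The Cauchy–Schwarz inequality then gives $\|\Pi u\|\lesssim\kappa\sqrt{1+x}+\bar\gamma/\Omega$.

By (29), the modes with $|E_j-E|>10\bar\gamma\Omega$ carry weight at most $1/100$. By (19) and (29), the remaining modes, except the one nearest to $E$, carry weight

$$\lesssim x^2\kappa^2+x^3\kappa^2+(\bar\gamma^2/G)^2\lesssim N\bar\gamma^2+N^{2+\alpha}\bar\gamma^3+N^{2+2\alpha}\bar\gamma^4\to0.$$

The nearest mode has definite parity, so $|\langle u,Pu\rangle|\ge0.9$ for large $N$. This is again a contradiction. Hence $\liminf\gamma_c/\gamma_N\ge g_*$.

*Instability above threshold.* Let $J(g_*,\mu_*)=0$. Choose $\mu_-<\mu_*<\mu_+$ and $g_1>g_*$ so that the rectangle $[0,g_1]\times[\mu_-,\mu_+]$ contains no other zero. We can take $g_1$ arbitrarily close to $g_*$. Suppose that, along a sequence, the spectrum is real for all $g\le g_1$.

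Near the boundary of the rectangle, the phase $\Psi=\arg(J\bar\zeta)$ increases with $E$ at the rate $(1+o(1))N/\sigma$. By (27), every eigenvalue there lies within $o(1/N)$ of a root of $\sin\Psi$. Replace the sides $\mu=\mu_\pm$ by nearby continuous curves on which $\Psi\equiv\pi/2\pmod\pi$. No eigenvalue can cross these curves, so the number of eigenvalues between them is the same at $g=0$ and at $g=g_1$.

The zero of $J$ passes from the upper to the lower half-plane. The increment of $\Psi$ between the curves is therefore smaller by $2\pi$ at $g_1$, where there are two fewer roots. We reach a contradiction by showing that no root at $g=0$ or $g=g_1$ carries more than one eigenvalue, and that every root at $g=0$ carries one.

By (8) and (26), eigenvectors $u,u'$ belonging to the same root are asymptotically parallel. This excludes a two-dimensional eigenspace. Distinct real eigenvalues satisfy

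$$(\Omega+\Omega')\langle u',Pu\rangle=\gamma\langle u',iPSu\rangle,$$

and a Jordan chain implies (28). Either relation gives $\langle u,Pu\rangle=o(\|u\|^2)$, which contradicts (27). So each root carries at most one eigenvalue, counted with multiplicity.

Now let $g=0$ and let $E_0$ be a root. Put $f_n=\chi(\xi/N)e^{i\theta_n(E_0)}$, where $\chi\in C_c^\infty(-\frac12,\frac12)$ is real and $\int\chi\ne0$. By nonstationary phase, the Fourier transform of $f$ is smaller than any power of $1/N$ outside a fixed neighborhood of $\pi/2$. We may thus replace $\lambda$ by a smooth symbol, and Taylor expansion gives $\|(A-E_0)f\|\lesssim\|f\|/N$. In particular, eigenvalues farther than $j_1/N$ from $E_0$ carry a fraction $O(j_1^{-2})$ of $\|f\|^2$.

The $j$th root from $E_0$ lies at $E_0+\pi\sigma j/N+o(1/N)$. If it is occupied, its unit eigenvector is asymptotic in norm to $\sqrt{2/N}$ times the cosine or sine of $\theta_n(E_0)+\pi j\xi/N$. Completeness of the eigenvectors gives

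$$\int\chi^2=\frac12\sum_{j\ \mathrm{occupied}}\Big|\int\chi(x)e^{i\pi jx}dx\Big|^2.$$

Parseval's identity gives the same equality with all $j\in\mathbb Z$. The term $j=0$ is positive, so the root $E_0$ is occupied.

This completes the contradiction. Hence $\limsup\gamma_c/\gamma_N\le g_*$, and (5) is proved.

*Discussion.* For $0<\alpha<1/2$, the exponent $2(1+\alpha)/3$ lies between $2/3$ and $1$. The threshold of the fractional line thus exceeds the $1/N$ scale of local alternating chains [3–5] by a factor of order $N^{(1-2\alpha)/3}$. It still tends to zero, in agreement with the instability of the infinite chain (1). The estimate $N^{1-2\alpha}$ of Ref. [8], which grows with $N$ in this range, does not describe it.

The dependence on $\alpha$ also differs from that seen in short lines. For $\alpha<\alpha'<1/2$, Eq. (5) gives $\gamma_c(\alpha)/\gamma_c(\alpha')\to\infty$. In a long line there are therefore values of $\gamma$ at which the smaller exponent is stable and the larger one is not. So the stable exponents do not always form an interval $\alpha_{c_2}<\alpha<1$. The prefactor in (5) vanishes as $\alpha\to0$, which is consistent with the instability found at small $\alpha$ in short lines.

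The result is asymptotic at fixed $\alpha$. It gives no convergence rate and does not cover $\alpha\ge1/2$, where the resonant region is no longer short compared with the line. We have not computed $g_*$ numerically. Setting the first-order pulse area $2^{2/3}\pi g\max\mathrm{Ai}$ equal to $\pi/2$ suggests $g_*\approx0.6$, but this figure is only an estimate and plays no part in the proof.
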